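\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[breaklinks]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\set}[2]{\{\, #1 \mid #2 \,\}}
\renewcommand{\emptyset}{\varnothing}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\rad}{rad}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\sloppy

\title{The cost of transforming regular expressions to deterministic automata is
$2^{\frac n2+(\frac{\log_2 e}{2\sqrt2}+o(1))\sqrt{n\ln n}}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is shown that the minimal deterministic finite automaton (DFA)
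for a regular expression of alphabetic width $n$ has, in the worst case,
$2^{n/2}\sqrt{g(n/2)}\cdot 2^{-\Theta(\sqrt{n/\ln n})}$ states,
where $g$ is Landau's function.
In particular, this number is
$2^{\frac n2+(\frac{\log_2 e}{2\sqrt2}+o(1))\sqrt{n\ln n}}$,
which solves a problem of Martynova and Okhotin
(their lower bound was $2^{\frac n2+(\sqrt2+o(1))\sqrt{n/\ln n}}$).
For $n$-state nondeterministic automata in which every state is entered by only one symbol,
the cost of determinization is found up to a constant factor.
It exceeds the cost for regular expressions by a factor of $2^{\Theta(\sqrt{n/\ln n})}$.
The upper bounds hold for all alphabets, and the lower bounds use two symbols.
\end{abstract}

\section{Introduction}

How large can the minimal DFA for a regular expression be?
Let the \emph{size} of an expression be its alphabetic width,
that is, the number of occurrences of alphabet symbols in it,
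and let $R(n)$ be the greatest number of states
in the minimal DFA for an expression of size at most $n$.
Finding $R(n)$ is the first of the open problems
listed by Ellul, Krawetz, Shallit and Wang~\cite{EKSW}.

Glushkov~\cite{Glushkov} and Leiss~\cite{Leiss} showed that $R(n)\le 2^n+1$.
Examples that need $2^{n/2}$ and $\frac54 2^{n/2}$ states
were given by Leung~\cite{Leung} and by Ellul et al.~\cite{EKSW}, respectively.
Most of this gap was closed by Martynova and Okhotin~\cite{MO}, who proved that
\[
 2^{\frac n2+(\sqrt2+o(1))\sqrt{\frac{n}{\ln n}}}
 \le R(n)\le
 2^{\frac n2+(\frac{\log_2 e}{2\sqrt2}+o(1))\sqrt{n\ln n}}
\]
and asked for the true power of the logarithm in the second term of the exponent.
They obtained the same bounds for the cost $H(n)$ of determinizing
an $n$-state nondeterministic automaton (NFA) that \emph{remembers the last symbol},
and derived the upper bound for expressions from the inequality $R(n)\le H(n+1)$.

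In this paper, the second term in their upper bound is shown to be exact, including its coefficient.
Both functions are then determined more precisely, in terms of the quantity
\[
 B(n)=2^{n/2}\sqrt{g(n/2)},
\]
where $g$ is Landau's function.
For regular expressions, it is proved that, for all sufficiently large $n$,
\begin{equation}\label{eq:main}
 B(n)\cdot 2^{-\sqrt{n/\ln n}}\;\le\; R(n)\;\le\; B(n)\cdot 2^{-\frac1{10}\sqrt{n/\ln n}}.
\end{equation}
For NFA that remember the last symbol, it is proved that $H(n)=\Theta(2^\mu)$,
where $\mu$ is the greatest integer with $2\mu-\log_2 g(\mu)\le n$.
This value lies between $\Omega(B(n))$ and $B(n)\cdot n^{O(1)}$.
Thus the two models have different costs,
and the upper bound in~\eqref{eq:main} cannot be derived from $R(n)\le H(n+1)$.

NFA that remember the last symbol are also known as homogeneous automata,
and the subset construction for them was studied by Champarnaud~\cite{Champarnaud}.
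Baburin and Cotterell~\cite{BC} bound the subset construction for arbitrary NFA
by combining the ranges of some transition matrices with the monoid generated by the others.
The role of Landau's function in determinization over a unary alphabet
was established by Chrobak~\cite{Chrobak}.

Several ingredients of the proofs come from Martynova and Okhotin~\cite{MO}.
In the upper bound, this is the separate treatment
of the last run of the most frequent symbol in the input.
In the lower bound, these are the cycles of coprime lengths with optional symbols $b$,
their independent rotation by the Chinese remainder theorem,
and the adjustment of the last cycle length by a theorem on prime gaps.
The improved lower bound rests on the observation that,
on a cycle of length $\pi$, about $\log_2\pi$ of the symbols $b$ can be left out,
while a constant fraction of all subsets of the cycle remain reachable.
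The improved upper bound shows that regular expressions
cannot avoid losing a constant factor per cycle in this trade.
Automata can avoid it, by sharing states between different cycles.

Section~\ref{s:def} fixes the notation.
Section~\ref{s:model} establishes two structural properties of Thompson's automata,
which lead to the upper bound in Section~\ref{s:upper}.
The lower bound is proved in Section~\ref{s:lower},
and NFA that remember the last symbol are treated in Section~\ref{s:nfa}.
The latter two sections do not depend on Section~\ref{s:model}.

\section{Regular expressions, finite automata and Landau's function}\label{s:def}

Regular expressions are built from symbols of an alphabet $\Sigma$ and the constants
$\emptyset$ and $\epsilon$ by union $\beta\,|\,\gamma$, concatenation $\beta\gamma$ and star $\beta^*$.
The constants do not count towards the size, and $\epsilon$ can be regarded as $\emptyset^*$.
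A \emph{subexpression} always means a particular node of the parse tree.
Finite automata are defined as usual, and all DFA are complete.

\begin{definition}[\cite{MO}]
An NFA with states $Q$ and transition function $\delta$ \emph{remembers the last symbol}
if $Q$ has a partition $(Q_a)_{a\in\Sigma}$
with $\delta(q,a)\subseteq Q_a$ for all $q\in Q$ and $a\in\Sigma$.
The greatest number of states in the minimal DFA
for such an NFA with at most $n$ states is denoted by $H(n)$.
\end{definition}

Landau's function $g(m)$ is the greatest least common multiple
of positive integers with sum at most $m$.
It satisfies $\ln g(m)\sim\sqrt{m\ln m}$ and, more precisely~\cite{MNR},
\begin{equation}\label{eq:landau}
 \ln g(m)=\sqrt{m\ln m}\,\Big(1+\frac{\ln\ln m-1+o(1)}{2\ln m}\Big).
\end{equation}
The abbreviation $\kappa=\sqrt{n/\ln n}$ is used throughout.
Let $\rad(\Lambda)$ be the product of the distinct prime divisors of $\Lambda$.
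The \emph{prime-power factors} of $\Lambda$ are the maximal prime powers dividing it.
Let $p_1=5$, $p_2=7,\ldots$ be the primes greater than $3$,
and let $\nu(m)$ be the greatest $k$ with $p_1+\ldots+p_k\le m$.
By the prime number theorem,
$\nu(m)\sim2\sqrt{m/\ln m}$ and $p_{\nu(m)}\sim\sqrt{m\ln m}$.

\begin{lemma}\label{l:landau}
\begin{enumerate}
\item[(a)] Let $\Lambda$ be the least common multiple of positive integers with sum at most $m$.
Then $\Lambda$ has at most $\nu(m)+2$ prime-power factors, their sum is at most $m$,
and $\Lambda\le\rad(\Lambda)\cdot m^{O(m^{1/3})}$.
\item[(b)] $g(m)\le p_1\cdots p_{\nu(m)}\cdot m^{O(m^{1/3})}$.
\item[(c)] If $m'\le m+O(\sqrt{m\ln m})$, then $g(m')\le g(m)\cdot m^{O(1)}$.
\item[(d)] $g(m+1)\le 2g(m)$ for all integers $m\ge1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Each prime-power factor divides one of the given integers,
and a product of integers greater than $1$ is at least their sum.
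This bounds the sum of the factors, and hence their number.
If $j$ of the factors are not prime, then $1^2+\ldots+j^2\le m$, so $j=O(m^{1/3})$.

(b) Let $k=\nu(m)$ and $\rho=(\ln p_{k+1})/p_{k+1}$.
For a prime $p\ge5$, the number $\ln p-\rho p$ is nonnegative exactly when $p\le p_{k+1}$.
So every set $S$ of such primes with sum at most $m$ satisfies
\[
 \sum_{p\in S}\ln p\le\rho m+\sum_{i\le k+1}(\ln p_i-\rho p_i)\le\sum_{i\le k+1}\ln p_i .
\]
Thus $\rad(g(m))\le 6p_1\cdots p_{k+1}$, and (a) applies.

(c) Assume that $m'>m$. The number $g(m')$ has $O(\sqrt{m/\ln m})$ prime-power factors.
While their sum exceeds $m$, delete the greatest one, which is $\Omega(\sqrt{m\ln m})$.
This stops after $O(1)$ deletions, each dividing the product by at most $m'$.

(d) If a prime-power factor of $g(m+1)$ is even, halve it.
Otherwise, replace one factor with the greatest power of two below it.
The numbers stay coprime, their sum decreases, and at least half of their product remains.
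\end{proof}

\section{An intermediate model: Thompson's automaton}\label{s:model}

The upper bound needs an automaton that retains the nesting of subexpressions,
and Thompson's construction~\cite{Thompson} is used for this purpose.
Let $\alpha$ be an expression without $\emptyset$.
Every subexpression $\beta$ has two states of its own, $s_\beta$ and $f_\beta$,
and contributes the following edges, all unlabelled ones being $\epsilon$-transitions.
\begin{itemize}
\item If $\beta\in\Sigma\cup\{\epsilon\}$: an edge $s_\beta\to f_\beta$ labelled with $\beta$.
\item If $\beta=\gamma_1\,|\,\gamma_2$: edges $s_\beta\to s_{\gamma_i}$ and $f_{\gamma_i}\to f_\beta$, for $i=1,2$.
\item If $\beta=\gamma_1\gamma_2$: edges $s_\beta\to s_{\gamma_1}$, $f_{\gamma_1}\to s_{\gamma_2}$ and $f_{\gamma_2}\to f_\beta$.
\item If $\beta=\gamma^*$: edges $s_\beta\to f_\beta$, $s_\beta\to s_\gamma$, $f_\gamma\to f_\beta$,
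and the \emph{back edge} $f_\gamma\to s_\gamma$.
\end{itemize}
With initial state $s_\alpha$ and accepting state $f_\alpha$, this automaton recognizes $L(\alpha)$.
The \emph{fragment} of $\beta$ consists of the states and edges
contributed by $\beta$ and its subexpressions.
Other edges can enter it only at $s_\beta$ and leave it only at $f_\beta$.

Fix a symbol $a$, and let $\Gamma$ be the graph obtained
by deleting all edges labelled with symbols other than $a$.
From now on, walks, paths and reachability between vertices refer to $\Gamma$.
The \emph{sources} are the vertex $s_\alpha$ and the heads of the deleted edges.
Their set is denoted by $Y$. No edge of $\Gamma$ enters a source.

\begin{definition}
A subexpression $\beta$ is \emph{passable}
if $\Gamma$ has a path from $s_\beta$ to $f_\beta$ within the fragment of $\beta$,
and \emph{blocked} otherwise.
A \emph{component} is a strongly connected component of $\Gamma$ that contains an $a$-edge.
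An \emph{entry} of a component $C$ is a vertex of $C$ with an incoming edge from outside $C$.
A \emph{side block} of $C$ is a blocked subexpression
whose parent $\beta$ is passable and has $s_\beta,f_\beta\in C$.
The number of side blocks of $C$ is denoted by $h(C)$.
\end{definition}

For example, the expression $(a(b\,|\,\epsilon)a(b\,|\,\epsilon)a)^*$ has one component,
with three entries and with the two symbols $b$ as its side blocks.
In general, the parent of a side block is a union or a star,
and different components have different side blocks.
The first lemma says that all entries but one are paid for by side blocks.

\begin{lemma}\label{l:entries}
A component $C$ has at most $h(C)+1$ entries.
\end{lemma}
\begin{proof}
Take the smallest subexpression whose fragment contains all edges of $C$.
Since $C$ is connected, some edge of $C$ is contributed by this subexpression itself.
That edge lies on a cycle within the fragment, so it is a back edge.
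Hence the subexpression is of the form $\zeta^*$,
the edge $f_\zeta\to s_\zeta$ is in $C$,
and all vertices of $C$ are in the fragment of $\zeta$.

Call a subexpression $\beta$ of $\zeta$, possibly $\zeta$ itself,
\emph{inner} if its fragment contains a vertex of $C$.
A walk in $C$ that goes from the edge $f_\zeta\to s_\zeta$ to this vertex and back to this edge
has to cross the fragment from $s_\beta$ to $f_\beta$.
So an inner $\beta$ is passable, and $s_\beta,f_\beta\in C$.
It follows that every passable child of an inner subexpression is inner,
because some walk from $s_\beta$ to $f_\beta$ goes through the child.
In particular, both children of an inner concatenation are inner.

Every vertex of $C$ is $s_\beta$ or $f_\beta$ for an inner $\beta$.
If $\beta\ne\zeta$, then the parent of $\beta$ is inner, and all edges into $s_\beta$ come from $C$.
An edge into $f_\beta$ from outside $C$ must come from $f_\eta$,
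where $\eta$ is a child of $\beta$ that is not inner.
Such an $\eta$ is blocked, and so is a side block of $C$.
Thus, besides $s_\zeta$, there is at most one entry for each side block.
\end{proof}

The second lemma says that the sources spent on side blocks
cannot be used again to control unrelated parts of the automaton.

\begin{lemma}\label{l:separator}
Let $C_i$, for $i\in I$, be distinct components.
Let $X$ be a set of vertices such that
there is no walk from $X$ to any of these components, and no walk from any of them to $X$.
Then some set $Z$ of at most $|Y|-\sum_{i\in I}h(C_i)$ vertices
meets every walk from $Y$ to $X$.
\end{lemma}
\begin{proof}
By Menger's theorem, the least size of such a set $Z$
equals the greatest number of vertex-disjoint simple paths from $Y$ to $X$.
Fix such a family of paths, and call their vertices \emph{used}.
It is enough to assign distinct unused sources to the side blocks,
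which in this proof means the side blocks of the components $C_i$ with $i\in I$.

Call a vertex \emph{free} if it is unused, is not in $X$, and is not reachable from $X$.
Call a subexpression $\beta$ \emph{deficient} if $f_\beta$ is free and, in addition,
$\beta$ is blocked or $s_\beta$ is used.
Note that if a free vertex is reachable from $v$, then $v$ is neither in $X$ nor reachable from $X$,
and so no path of the family ends at $v$.
In particular, a vertex whose only outgoing edge leads to a free vertex is free.

Let $\eta$ be a side block with parent $\beta$.
The vertices $s_\eta$ and $f_\beta$ are reachable from some $C_i$, and hence are unused.
The vertex $f_\eta$ has an edge into $C_i$, so it is neither in $X$ nor reachable from $X$.
Its successors are among $s_\eta$ and $f_\beta$, so it is unused.
Thus every side block $\eta$ is deficient and has $s_\eta$ unused.

\begin{claim}\label{c:descent}
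A deficient subexpression $\beta$ either is a symbol other than $a$,
or has a deficient child that is not a side block.
\end{claim}
If $\beta$ is passable, then $s_\beta$ is used,
and the path through it continues to a vertex other than $f_\beta$.
This excludes $\beta=a$ and $\beta=\epsilon$. Three cases remain.
\begin{itemize}
\item Let $\beta=\gamma_1\,|\,\gamma_2$. Both $f_{\gamma_1}$ and $f_{\gamma_2}$ are free.
If $\beta$ is blocked, then $\gamma_1$ is blocked, and hence deficient;
it is not a side block, since its parent is blocked.
Otherwise, the path continues from $s_\beta$ to some $s_{\gamma_j}$.
As this vertex is used, $\gamma_j$ is deficient and is not a side block.
\item Let $\beta=\gamma_1\gamma_2$. Neither child is a side block, and $f_{\gamma_2}$ is free.
If $\gamma_2$ is not deficient, then it is passable and $s_{\gamma_2}$ is unused.
Then $s_{\gamma_2}$ is free, and so is $f_{\gamma_1}$.
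If $\beta$ is blocked, then $\gamma_1$ must be blocked;
otherwise, the path continues from $s_\beta$ to $s_{\gamma_1}$.
Either way, $\gamma_1$ is deficient.
\item Let $\beta=\gamma^*$. Then $\beta$ is passable, and the path continues from $s_\beta$ to $s_\gamma$.
A path through $f_\gamma$ would have to continue either to the free vertex $f_\beta$,
or to $s_\gamma$, which is already entered from $s_\beta$.
Hence $f_\gamma$ is free.
Since $s_\gamma$ is used, $\gamma$ is deficient and is not a side block.
\end{itemize}
This proves the claim.

Starting from a side block $\eta$, descend by Claim~\ref{c:descent}
to a deficient occurrence $\beta$ of a symbol other than $a$.
Then $f_\beta$ is an unused source.
Since $\eta$ is the smallest side block containing $\beta$,
different side blocks yield different sources.
\end{proof}

\section{Upper bound}\label{s:upper}

Once a long run of symbols $a$ has been read,
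the set of current states is determined by a set of residues for each component.
The plan is to count these collections of residues in two ways and to multiply the two bounds.

Let $\Gamma$ have $m\ge1$ edges labelled with $a$,
and let the \emph{length} of a walk be the number of $a$-edges in it.
For a set of vertices $P$, denote by $P^t$ the set of vertices
reachable from $P$ by walks of length $t$.
Let $C_1,\ldots,C_k$ be all the components.
The \emph{period} $\pi_i$ is the greatest common divisor of the lengths of closed walks in $C_i$.
It is at most the number of $a$-edges in $C_i$.
Assign a \emph{phase} $\varphi(v)\in\Z_{\pi_i}$ to each $v\in C_i$,
so that every walk from $u\in C_i$ to $v\in C_i$
has length $\varphi(v)-\varphi(u)$ modulo $\pi_i$.

\begin{definition}
For $P\subseteq Y$ and $t\ge0$, the \emph{profile} of $(P,t)$ is the tuple of sets
\[
 \Phi_i(P,t)=\set{\varphi(v)+t-j}{j\ge0,\ v\in P^j\cap C_i}\subseteq\Z_{\pi_i}
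 \qquad(1\le i\le k).
\]
\end{definition}

The next lemma is a form of the periodicity argument of Chrobak~\cite{Chrobak};
compare~\cite[Lemma~3]{MO}.

\begin{lemma}\label{l:profile}
Every multiple of $\pi_i$ that is at least $9m^2$
is the length of a closed walk through any given vertex of $C_i$.
For $t\ge11m^2$, the set $P^t$ depends only on the profile of $(P,t)$.
\end{lemma}
\begin{proof}
From $v\in C_i$ one can go to any simple cycle of $C_i$ and return,
with or without traversing this cycle, by a walk of length at most $3m$.
So the lengths of these closed walks already have greatest common divisor $\pi_i$.
By the standard bound for the Frobenius problem,
their sums include all multiples of $\pi_i$ from $(3m)^2$ on.

For the second statement, it suffices to show that $x\in P^t$ if and only if,
for some $i$, some $v\in C_i$ and some $j$,
there is a walk of length $j$ from $v$ to $x$, and $\varphi(v)+j\in\Phi_i(P,t)$.
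A walk of length $t>m$ from $P$ to $x$ repeats an $a$-edge,
and hence visits a vertex $v$ of a component; this gives the condition.
Conversely, the condition provides a walk from $P$ through $v$ to $x$
of length congruent to $t$ modulo $\pi_i$.
By cutting out closed subwalks of length divisible by $\pi_i$,
its parts before and after $v$ are reduced to length at most $m\pi_i\le m^2$ each.
Inserting a closed walk at $v$ then makes the length exactly $t$.
\end{proof}

The loss on a single component is expressed by the function
$\psi(\lambda)=(1-e^{-\lambda})/\sqrt\lambda$.
Its derivative has the sign of $1+2\lambda-e^\lambda$.
So $\psi$ increases up to a point $\lambda_0>1.25$ and decreases afterwards, with
$\psi(\lambda_0)=2\sqrt{\lambda_0}/(1+2\lambda_0)<2\sqrt{1.25}/3.5$.
Together with the values at $0.9$ and $1.8$, this gives
\begin{equation}\label{eq:psi}
 \psi(\lambda)<0.639\ \text{ for all }\lambda>0,
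 \qquad
 \psi(\lambda)>0.622\ \text{ for }0.9\le\lambda\le1.8.
\end{equation}

\begin{lemma}\label{l:shifts}
Let $\pi$ be sufficiently large, let $D\subseteq\Z_\pi$ and $W\subseteq\Z_\pi\setminus D$.
Then there are at most $0.64\sqrt{\pi\,2^{\pi+|D|}}$ sets of the form $S+t$,
with $t\in\Z_\pi$ and $S\setminus D=W$.
\end{lemma}
\begin{proof}
Let $\ell=\pi-|D|$ and $\lambda=\pi2^{-\ell}$.
For a uniformly random $T\subseteq\Z_\pi$,
let $A_t$ be the event $(T-t)\setminus D=W$, which has probability $2^{-\ell}$.
The lemma states that the union of these $\pi$ events has probability at most $0.64\sqrt\lambda$.
The trivial bound $\min(1,\lambda)$ is sufficient unless $0.4\le\lambda\le2.5$,
so assume that $\lambda$ is in this range.

The Lov\'asz local lemma~\cite[Lemma~5.1.1]{AS} asserts that
if each of $\pi$ events is mutually independent of all but at most $d$ others,
and has probability at most $x(1-x)^d$, where $0\le x<1$,
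then none of them occurs with probability at least $(1-x)^\pi$.
The event $A_t$ depends only on the $\ell$ positions in $(\Z_\pi\setminus D)+t$,
so one can take $d=\ell^2$ and, as $\ell=\log_2\pi+O(1)$ is large, $x=(1+1/\ell)2^{-\ell}$.
The union therefore has probability at most
$1-(1-x)^\pi=1-e^{-\lambda}+o(1)$.
By~\eqref{eq:psi}, this is less than $0.64\sqrt\lambda$ for large $\pi$.
\end{proof}

Lemma~\ref{l:shifts} will be applied to the following components.
Call an index $i$, and the component $C_i$, \emph{good}
if $\pi_i$ is a prime, $\pi_i\ge\sqrt n$, and $\pi_i$ divides no $\pi_j$ with $j\ne i$.

\begin{lemma}\label{l:good}
Let $\pi_1+\ldots+\pi_k\le(1+o(1))\frac n2$,
and let $\Lambda=\lcm(\pi_1,\ldots,\pi_k)$ satisfy $\ln\Lambda\ge(1-o(1))\sqrt{\frac n2\ln n}$.
Then there are at least $(\sqrt2-o(1))\kappa$ good indices.
\end{lemma}
\begin{proof}
Let $I_0$ be the set of all $i$ such that $\pi_i$ is a prime dividing no other $\pi_j$.
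Let $x=\sum_{i\in I_0}\pi_i$ and $y=\sum_{i\notin I_0}\pi_i$.
A prime divisor of $\Lambda$ either equals $\pi_i$ with $i\in I_0$,
or occurs at least twice among the numbers $\pi_j$,
or divides a composite $\pi_j$.
The distinct prime divisors of a composite number sum to at most $\frac56$ of it:
this is clear for a prime power, and for coprime $u\ge2$, $v\ge3$ one has $u+v\le\frac56uv$.
Hence $\rad(\Lambda)\le g(x+\frac56y)$.
By Lemma~\ref{l:landau}(a) and~\eqref{eq:landau},
this forces $x+\frac56y\ge(1-o(1))\frac n2$, and so $y=o(n)$.

Let $I\subseteq I_0$ be the set of good indices.
Since $\Lambda\le g(y)\prod_{i\in I_0}\pi_i$,
and the product of all primes below $\sqrt n$ is $e^{O(\sqrt n)}$,
\[
 (1-o(1))\sqrt{\tfrac n2\ln n}\le\sum_{i\in I}\ln\pi_i\le|I|\ln\frac n{|I|},
\]
where the last step is the inequality of arithmetic and geometric means.
This implies $|I|=\Omega(\kappa)$.
Then $\ln(n/|I|)\le(\frac12+o(1))\ln n$, and the same inequality gives the stated bound.
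\end{proof}

\begin{theorem}\label{t:upper}
For all sufficiently large $n$,
every regular expression of size at most $n$, over any alphabet,
has an equivalent DFA with at most
$2^{n/2}\sqrt{g(n/2)}\cdot2^{-\frac1{10}\sqrt{n/\ln n}}$ states.
\end{theorem}
\begin{proof}
Unless the language is empty, the constant $\emptyset$ can be eliminated without increasing the size.
Let $\Delta(w)$ be the set of states that Thompson's automaton can reach by a string $w$.
These sets are the states of an equivalent DFA.
Let $a$ be a most frequent symbol, with $m$ occurrences, so that
\begin{equation}\label{eq:budget}
 m+|Y|\le n+1.
\end{equation}
If $w$ ends with a symbol $c$, then $\Delta(w)$ is the $\epsilon$-closure of a set of heads of $c$-edges.
So there are at most $1+n2^m$ sets in all, and it can be assumed that $m>n/2$.

Every string is of the form $wa^t$, where $w$ does not end with $a$,
and then $\Delta(wa^t)=P^t$ for some $P\subseteq Y$.
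The case $t=0$ gives at most $2^{|Y|}\le2^{n/2+1}$ sets.
The case $1\le t<11m^2$ gives at most $\min(2^m,11m^22^{|Y|})=O(n2^{n/2})$ sets.
By Lemma~\ref{l:profile}, it remains to bound the number $N$ of profiles.
It is enough to show that $N=O(B(n)2^{-0.101\kappa})$,
so assume that $N\ge B(n)2^{-\kappa}$.

Let $\Lambda=\lcm(\pi_1,\ldots,\pi_k)$.
A profile is a tuple of subsets of the groups $\Z_{\pi_i}$,
and it is determined by $P$ and $t\bmod\Lambda$. Therefore,
\begin{equation}\label{eq:trivial}
 N\le2^m\qquad\text{and}\qquad N\le2^{|Y|}\Lambda .
\end{equation}
The second bound gives $2^{n/2}\le2^{n+1-m}g(n)$, so $m\le\frac n2+O(\sqrt{n\ln n})$.
By Lemma~\ref{l:landau}(c),
\begin{equation}\label{eq:lambda}
 2^{n+1}\Lambda\le B(n)^2\cdot n^{O(1)}.
\end{equation}
The product of the two bounds in~\eqref{eq:trivial} gives $\Lambda\ge g(n/2)2^{-2\kappa-1}$.
So, by Lemma~\ref{l:good}, the set $I$ of good indices has $|I|\ge(\sqrt2-o(1))\kappa$.

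\emph{Degenerate profiles.}
Call a profile \emph{degenerate} if $\Phi_i\in\{\emptyset,\Z_{\pi_i}\}$ for some $i\in I$.
The number $N_0$ of such profiles is at most $2n2^{m-\sqrt n}$, and also at most $2^{|Y|}\Lambda$.
By~\eqref{eq:budget} and~\eqref{eq:lambda}, $N_0\le B(n)n^{O(1)}2^{-\sqrt n/2}$, which is negligible.
Let $N_1$ be the number of the remaining profiles, and assume that $N_1>0$.

Suppose that there is a walk from $C_i$ to $C_j$, where $i\ne j$ and one of the two indices is good.
Then $\pi_i$ and $\pi_j$ are coprime.
If $\Phi_i\neq\emptyset$, then there is a walk from $P$ through $C_i$ to $C_j$,
and its length can be increased by any large multiple of $\pi_i$; hence $\Phi_j=\Z_{\pi_j}$.
So, in a non-degenerate profile,
a component reachable from another, good, component has the full set of residues,
and a component from which another, good, component is reachable has the empty set.
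In particular, no walk joins two good components.

Let $J$ be the set of all $j\notin I$
such that no walk joins $C_j$ with a good component, in either direction.
By the above, a non-degenerate profile is determined by its coordinates in $I\cup J$.
Call an $a$-edge \emph{spare} if it lies inside no $C_i$ with $i\in I\cup J$,
and let $\tau$ be the number of spare edges. Then
\begin{equation}\label{eq:tau}
 \sum_{i\in I\cup J}\pi_i\le m-\tau .
\end{equation}

\emph{The first count.}
By~\eqref{eq:tau}, $N_1\le2^{m-\tau}$.
Together with $N_1\le2^{|Y|}\Lambda$ and~\eqref{eq:budget}, this gives
\begin{equation}\label{eq:first}
 N_1^2\le2^{n+1-\tau}\Lambda .
\end{equation}

\emph{The second count.}
A walk of length $j$ from $P$ to $v\in C_i$ contributes the residue $\varphi(v)-j$ to $\Phi_i(P,0)$.
Extending it inside $C_i$ does not change this residue,
so only walks that contain an $a$-edge need to be considered.
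Let $E(P)$ be the set of $a$-edges with tails in $P^0$.
Then $\Phi_i(P,0)$ is the union, over all $e\in E(P)$,
of the contributions of the walks that begin with $e$.
Fix the set of spare edges in $E(P)$, which can be done in at most $2^\tau$ ways.

Consider the coordinates in $J$.
Edges inside good components contribute nothing to them.
Hence the tuple $(\Phi_j(P,0))_{j\in J}$ is now determined by $P^0\cap X$,
where $X=\bigcup_{j\in J}C_j$.
Let $Z$ be the set given by Lemma~\ref{l:separator} for $I$ and $X$.
Since $Z$ meets all walks from $Y$ to $X$, one has $P^0\cap X=(P^0\cap Z)^0\cap X$,
which leaves at most $2^{|Z|}$ possibilities.
Each tuple has at most $\Lambda_J=\lcm(\pi_j:j\in J)$ simultaneous shifts.
So, with $m_J=\sum_{j\in J}\pi_j$, the number of tuples $(\Phi_j(P,t))_{j\in J}$ is at most
\[
 \min\big(2^{m_J},\,2^{|Z|}\Lambda_J\big)\le\sqrt{2^{m_J+|Z|}\Lambda_J}.
\]

Next, let $i\in I$, and let $D_i$ be the set of phases of the entries of $C_i$.
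By Lemma~\ref{l:entries}, $|D_i|\le h(C_i)+1$.
Only spare edges and edges inside $C_i$ contribute to $\Phi_i(P,0)$.
An edge of $E(P)$ inside $C_i$ contributes only the phase of its tail.
This phase is in $D_i$,
because the tail is reached from a source by a walk of length $0$, which passes through an entry.
Thus $\Phi_i(P,0)\setminus D_i$ is already fixed.
By Lemma~\ref{l:shifts}, the set $\Phi_i(P,t)=\Phi_i(P,0)+t$
takes at most $\sqrt{0.8192\,\pi_i2^{\pi_i+h(C_i)}}$ values,
where $0.8192=2\cdot0.64^2$.

Now use $\Lambda_J\prod_{i\in I}\pi_i\le\Lambda$ and $|Z|+\sum_{i\in I}h(C_i)\le|Y|$,
together with~\eqref{eq:budget} and~\eqref{eq:tau}:
\begin{equation}\label{eq:second}
 N_1^2\le2^{2\tau}\cdot2^{m_J+|Z|}\Lambda_J\prod_{i\in I}\big(0.8192\,\pi_i2^{\pi_i+h(C_i)}\big)
 \le2^{n+1+\tau}\Lambda\cdot0.8192^{|I|}.
\end{equation}

In the product of~\eqref{eq:first} and~\eqref{eq:second}, the parameter $\tau$ cancels out.
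By~\eqref{eq:lambda}, the result is $N_1\le B(n)\,n^{O(1)}\,0.8192^{|I|/4}$.
Since $\frac{\sqrt2}4\log_2\frac1{0.8192}>0.1017$, this is $O(B(n)2^{-0.101\kappa})$, as required.
\end{proof}

\section{Lower bound}\label{s:lower}

The bound of the previous section is now shown to be tight
up to the constant $\frac1{10}$.

\begin{theorem}\label{t:lower}
For all sufficiently large $n$, there is a regular expression of size at most $n$ over $\{a,b\}$
for which every equivalent DFA has at least
$2^{n/2}\sqrt{g(n/2)}\cdot2^{-\sqrt{n/\ln n}}$ states.
\end{theorem}

\begin{definition}\label{d:witness}
For pairwise coprime $\pi_1,\ldots,\pi_k$ and for integers $\ell_i$ with $2\le\ell_i\le\pi_i$, let
\[
 \alpha=(a\,|\,b)^*\,b\,(\beta_1\,|\,\ldots\,|\,\beta_k),
 \qquad\text{where }
 \beta_i=\big((a(b\,|\,\epsilon))^{\pi_i-\ell_i}\,a^{\ell_i}\big)^* .
\]
This expression has size $3+\sum_{i=1}^k(2\pi_i-\ell_i)$.
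\end{definition}

Let $\mathcal F(\pi,\ell)$ be the family of all subsets of $\Z_\pi$ of the form $T+t$,
where $t\in\Z_\pi$ and $0\in T\subseteq\{0,\ldots,\pi-\ell\}$.

\begin{lemma}\label{l:witness}
Every DFA for $L(\alpha)$ has at least $\prod_{i=1}^k|\mathcal F(\pi_i,\ell_i)|$ states.
\end{lemma}
\begin{proof}
Let $d_i=\pi_i-\ell_i$, and let $|v|_a$ be the number of symbols $a$ in $v$.
Call a string $v$ \emph{$i$-admissible} if every $b$ in $v$ directly follows an $a$,
and the number of symbols $a$ before this $b$ is congruent to one of $1,\ldots,d_i$ modulo $\pi_i$.
Then $L(\beta_i)$ consists of the $i$-admissible strings $v$ with $|v|_a\equiv0\pmod{\pi_i}$.
Define
\[
 S_i(w)=\set{|v|_a\bmod\pi_i}{w=ubv,\ v\text{ is $i$-admissible}}.
\]
A string $w$ is in $L(\alpha)$ if and only if $0\in S_i(w)$ for some $i$.
Furthermore, $S_i(b)=\{0\}$, and
\[
 S_i(wa)=S_i(w)+1,\qquad S_i(wab)=\big(S_i(wa)\cap\{1,\ldots,d_i\}\big)\cup\{0\}.
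\]

\begin{claim}
Every tuple in $\prod_i\mathcal F(\pi_i,\ell_i)$ equals $(S_1(w),\ldots,S_k(w))$ for some $w$.
\end{claim}
First let $0\in T_i\subseteq\{0,\ldots,d_i\}$ for all $i$.
List the elements of $T_i$ as $t_{i,1}\ge\ldots\ge t_{i,r}=0$,
with repetitions, so that all lists have the same length $r$.
By the Chinese remainder theorem, for each $j<r$ there is $e_j\ge1$
with $e_j\equiv t_{i,j}-t_{i,j+1}\pmod{\pi_i}$ for all $i$.
Let $w_1=b$ and $w_{j+1}=w_ja^{e_j}b$. Then, by induction on $j$,
\[
 S_i(w_j)=\{t_{i,1},\ldots,t_{i,j}\}-t_{i,j}.
\]
Indeed, $a^{e_j}$ turns this set into $\{t_{i,1},\ldots,t_{i,j}\}-t_{i,j+1}$.
The latter is contained in $\{0,\ldots,d_i\}$, so the only effect of the next $b$ is to add $0$.
Thus $S_i(w_r)=T_i$ for all $i$.
Appending a suitable power of $a$ shifts these sets by any prescribed residues.

\begin{claim}
If $w$ and $w'$ give different tuples in $\prod_i\mathcal F(\pi_i,\ell_i)$,
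then, for some $e$, exactly one of $wa^e$ and $w'a^e$ is in $L(\alpha)$.
\end{claim}
By symmetry, assume that $x_i\in S_i(w)\setminus S_i(w')$ for some $i$.
For each $j\ne i$, choose $x_j\notin S_j(w')$, which is possible since $|S_j(w')|\le d_j+1<\pi_j$.
Let $e\equiv-x_j\pmod{\pi_j}$ for all $j$.
Then $0\in S_i(wa^e)$, whereas none of the sets $S_j(w'a^e)$ contains $0$.

The two claims together prove the lemma.
\end{proof}

The family $\mathcal F(\pi,\ell)$ stays large until $\ell$ reaches $\log_2\pi$.

\begin{lemma}\label{l:runs}
For $2\le\ell\le\pi$, one has $|\mathcal F(\pi,\ell)|\ge2^\pi\big(1-e^{-(\pi-\ell+1)2^{-\ell}}\big)$.
\end{lemma}
\begin{proof}
The family includes every set whose characteristic string contains the substring $0^{\ell-1}1$.
Let $u_j$ be the probability that a random binary string of length $j$ avoids this substring.
Two of its occurrences cannot overlap.
So its first occurrence ends at position $j\ge\ell$ with probability $2^{-\ell}u_{j-\ell}$, and
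$u_j=u_{j-1}-2^{-\ell}u_{j-\ell}\le(1-2^{-\ell})u_{j-1}$.
Hence $u_\pi\le(1-2^{-\ell})^{\pi-\ell+1}\le e^{-(\pi-\ell+1)2^{-\ell}}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lower}]
For $\pi\ge5$, let $\ell(\pi)\ge2$ be the integer with $0.9\le\pi2^{-\ell(\pi)}<1.8$,
and let $c(\pi)=2\pi-\ell(\pi)$ be the size of the corresponding subexpression.
By Lemma~\ref{l:runs} and~\eqref{eq:psi}, for all large $\pi$,
\begin{equation}\label{eq:percycle}
 |\mathcal F(\pi,\ell(\pi))|\ge0.62\cdot2^\pi\sqrt{\pi2^{-\ell(\pi)}}=0.62\sqrt\pi\cdot2^{c(\pi)/2}.
\end{equation}

Let $k$ be the greatest number with $3+\sum_{i\le k}c(p_i)\le n$, and let $m=p_1+\ldots+p_k$.
Since $k\le\nu(n)$, both $p_{k+1}$ and $\sum_{i\le k}\ell(p_i)$ are $O(\sqrt{n\ln n})$.
Hence $|m-\frac n2|=O(\sqrt{n\ln n})$ and $k=\nu(m)\sim\sqrt2\,\kappa$.
By Lemma~\ref{l:landau}(b,c),
\[
 p_1\cdots p_k\ge g(n/2)\cdot2^{-o(\kappa)}.
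\]

As in~\cite{MO}, the unused size is absorbed by the last cycle.
Let $\pi_i=p_i$ for $i<k$, and let $\pi_k\ge p_k$ be the greatest prime
for which $s=3+\sum_{i\le k}c(\pi_i)$ is at most $n$.
Then $c(\pi_k)<c(p_k)+c(p_{k+1})$, so $\pi_k=O(\sqrt{n\ln n})$.
Baker, Harman and Pintz~\cite{BHP} proved
that the interval $[x-x^{0.525},x]$ contains a prime for every large $x$.
So the maximality of $\pi_k$ implies $n-s=O(\pi_k^{0.525})=o(\kappa)$.

The expression in Definition~\ref{d:witness}, with $\ell_i=\ell(\pi_i)$, has size $s$.
The finitely many primes that may violate~\eqref{eq:percycle} cost only a constant factor.
By Lemma~\ref{l:witness}, every DFA for this expression has at least
\[
 \Omega\big(0.62^k\cdot2^{s/2}\sqrt{\pi_1\cdots\pi_k}\big)
 \ge B(n)\cdot2^{-(\sqrt2\log_2\frac1{0.62}+o(1))\kappa}
\]
states. It remains to note that $\sqrt2\log_2\frac1{0.62}<0.98$.
\end{proof}

Theorems~\ref{t:upper} and~\ref{t:lower} prove~\eqref{eq:main}.
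By~\eqref{eq:landau},
$\log_2B(n)=\frac n2+\frac{\log_2e}{2\sqrt2}\sqrt{n(\ln n+\ln\ln n-1-\ln2+o(1))}$,
and so the result can be stated without Landau's function.

\begin{corollary}
The number of DFA states needed for regular expressions of size $n$ satisfies
\[
 \log_2R(n)=\frac n2+\frac{\log_2e}{2\sqrt2}\sqrt{n(\ln n+\ln\ln n)}-\Theta\Big(\sqrt{\frac n{\ln n}}\Big).
\]
The same holds over every fixed alphabet with at least two symbols.
\end{corollary}

\section{NFA that remember the last symbol}\label{s:nfa}

For this model, the two methods of counting subsets given by Martynova and Okhotin~\cite{MO}
turn out to be jointly optimal up to a constant factor.

\begin{theorem}\label{t:nfa}
Let $\mu=\mu(n)$ be the greatest integer with $2\mu-\log_2g(\mu)\le n$.
Then $H(n)=\Theta(2^\mu)$,
and the lower bound is attained by NFA over $\{a,b\}$ with one initial state.
Moreover, $\frac12B(n)\le2^\mu\le B(n)\cdot n^{O(1)}$.
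\end{theorem}

In Section~\ref{s:lower}, a symbol $b$ was saved by requiring one position of a cycle to be empty,
and every cycle had to find a suitable shift on its own.
Here a state is saved by requiring two positions, usually on different cycles,
to be both occupied or both empty.
If the pairs are chosen at random, then a constant factor is lost only once.
A set is said to \emph{split} a pair if it contains exactly one of its elements.

\begin{lemma}\label{l:cover}
Let $m$ be sufficiently large, let $h=\lfloor\log_2g(m)\rfloor$, and let $X$ be a set of $m$ elements.
There are a permutation $\sigma$ of $X$ and a set $M$ of $h$ disjoint pairs in $X$
with the following properties.
Every cycle of $\sigma$ has an element that belongs to no pair,
and $\Omega(2^m)$ subsets of $X$ are of the form $\sigma^t(S)$, where $S$ splits no pair in $M$.
\end{lemma}
\begin{proof}
Let $\pi_1<\ldots<\pi_k$ be the prime-power factors of $\Lambda=g(m)$.
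Let $\sigma$ have cycles of these lengths and fix all other elements.
The $i$-th cycle is identified with $\Z_{\pi_i}$, on which $\sigma$ adds $1$.
By Lemma~\ref{l:landau}(a), $k=o(h)$.
Since $k\ge h/\log_2m$, one also has $k^{1/3}\ln m=o(\sqrt k)$.
The number $\pi_i$ is at least the $i$-th prime, so $\pi_i=\Omega(i\ln i)$.
Call an index $i$ \emph{small} if $i\le k^{1/3}$, and \emph{large} otherwise.

\emph{The choice of pairs.}
Fix a constant $\pi^*\ge4$ such that $\pi>2(3\log_2\pi)^3$ for all $\pi>\pi^*$.
For small $i$, let $d_i=\lfloor3\log_2\pi_i\rfloor$ if $\pi_i>\pi^*$, and $d_i=0$ otherwise.
For large $i$, choose integers $d_i$ with $|d_i-2\log_2\pi_i|\le2$,
so that $\sum_{i=1}^kd_i=2h$.
This is possible: small indices contribute $o(k)$ to $\sum d_i$ and to $\sum\log_2\pi_i$,
so the least choices give a sum at most $2h-k+o(k)$,
and the greatest choices give at least $2h+k-o(k)$.

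Choose $D_i\subset\Z_{\pi_i}$ of size $d_i$
in which all ordered pairs of distinct elements have different differences (a Sidon set).
Such a set of integers is found greedily within $[0,d_i^3]$,
by repeatedly adding the least nonnegative integer
not of the form $x+y-z$ with $x,y,z$ already chosen.
Its differences remain distinct modulo $\pi_i>2d_i^3$.
Then the number $u_i(t)=|D_i\cap(D_i-t)|$ equals $d_i$ for $t=0$,
is at most $1$ for every nonzero $t\in\Z_{\pi_i}$,
and is positive for at most $d_i^2$ nonzero values of $t$.

Let $M$ be a uniformly random partition of $D=\bigcup_iD_i$ into $h$ pairs.
The first property holds, since $d_i<\pi_i$.

\emph{Reduction to an expectation.}
Let $\mathcal S$ be the family of the $2^{m-h}$ sets that split no pair in $M$.
For $K\subseteq D$, let $c(K)$ be the number of pairs of $M$ contained in $K$.
For $t\in\Z_\Lambda$, let $K_t=D\cap\sigma^{-t}(D)$.

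The characteristic vector of a set in $\mathcal S\cap\sigma^t(\mathcal S)$
satisfies one linear equation over $\mathrm{GF}(2)$
for each pair in $M$ and for each pair in $\sigma^t(M)$.
Among the latter, $h-c(K_t)$ pairs have an element outside $D$,
and this element occurs in no other equation.
So the system has rank at least $2h-c(K_t)$, and
$|\mathcal S\cap\sigma^t(\mathcal S)|\le2^{m-2h+c(K_t)}$.
By the Cauchy--Schwarz inequality,
\[
 \Big|\bigcup_{t\in\Z_\Lambda}\sigma^t(\mathcal S)\Big|
 \ge\frac{(\Lambda|\mathcal S|)^2}{\Lambda\sum_t|\mathcal S\cap\sigma^t(\mathcal S)|}
 \ge\frac{2^m}{\xi},
 \qquad\text{where }\xi=\frac1\Lambda\sum_{t\in\Z_\Lambda}2^{c(K_t)}.
\]
It is therefore sufficient to prove that $\E\,\xi=O(1)$.

Let $|K|=u$. The number $2^{c(K)}$ counts the subsets of $M$ that lie within $K$.
If the pairs of $M$ are numbered at random,
then $j$ specified pairs all lie in $K$ with probability at most $(u/2h)^{2j}$. Hence
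\[
 \E\,2^{c(K)}\le\sum_j\binom hj\Big(\frac u{2h}\Big)^{2j}\le e^{u^2/(4h)}\le2^{0.4u^2/h}.
\]
Let $u_t=|K_t|=\sum_iu_i(t\bmod\pi_i)$ and $v_t=2h-u_t$.
Counting the elements of pairs gives $c(K_t)=h-v_t+c(D\setminus K_t)$.
Applying the last bound to the smaller of $K_t$ and $D\setminus K_t$,
and using $2^h\le\Lambda$, one obtains
\[
 \E\,\xi\le\sum_{t:\,u_t\le h}\frac1\Lambda\,2^{0.4u_t^2/h}
 +\sum_{t:\,v_t\le h}2^{-v_t}\,2^{0.4v_t^2/h}.
\]
For $0\le z\le h$,
\[
 2^{0.4z^2/h}\le2+2^{z/4-\sqrt h/20}+2^{z/2-h/20},
\]
where the three terms cover the ranges $z\le\sqrt h$, $\sqrt h\le z\le h/2$ and $h/2\le z\le h$.
Let $U(\theta)=\frac1\Lambda\sum_t2^{\theta u_t}$, $V(\theta)=\sum_t2^{(\theta-1)v_t}$ and $W=U+V$,
with the sums over all $t\in\Z_\Lambda$. Then
\begin{equation}\label{eq:xi}
 \E\,\xi\le2W(0)+2^{-\sqrt h/20}\,W(\tfrac14)+2^{-h/20}\,W(\tfrac12).
\end{equation}

\emph{Estimation of the sums.}
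By the Chinese remainder theorem, $U$ and $V$ factor over the cycles.
For $0\le\theta\le\frac12$, the properties of $u_i(t)$ give
\[
 U(\theta)\le\prod_{i=1}^k\Big(1+\frac{2^{\theta d_i}+d_i^2}{\pi_i}\Big),
 \qquad
 V(\theta)\le\prod_{i=1}^k\big(1+2\pi_i2^{(\theta-1)d_i}\big).
\]
Let $\theta\in\{\frac14,\frac12\}$.
In each product, the small indices contribute $m^{O(k^{1/3})}=2^{O(\sqrt k)}$.
For a large index, $2^{d_i}=\Theta(\pi_i^2)$, and the factor is $1+O(\pi_i^{2\theta-1})$.
Since $\sum_i\pi_i^{2\theta-1}\le\sum_{i\le k}i^{2\theta-1}=O(k^{2\theta})$,
it follows that $W(\frac14)\le2^{O(\sqrt k)}$ and $W(\frac12)\le2^{O(k)}$.
As $k=o(h)$, the last two terms in~\eqref{eq:xi} tend to zero.
Finally, $U(0)=1$, and
\[
 \ln V(0)\le2\sum_{i=1}^k\pi_i2^{-d_i}
 =O\Big(1+\sum_{i\le k^{1/3}}\frac1{\pi_i^2}+\sum_{k^{1/3}<i\le k}\frac1{i\ln i}\Big)=O(1).
\]
Thus $\E\,\xi=O(1)$, and some choice of $M$ has the second property.
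\end{proof}

\begin{lemma}\label{l:nfa}
For every sufficiently large $m$, there is an NFA over $\{a,b\}$ that remembers the last symbol,
has $2m-\lfloor\log_2g(m)\rfloor$ states, one of them initial,
and requires $\Omega(2^m)$ states in an equivalent DFA.
\end{lemma}
\begin{proof}
Take $X$, $\sigma$, $M$ and $h$ from Lemma~\ref{l:cover}.
The pairs in $M$ and the remaining singletons
partition $X$ into $r=m-h$ classes $X_0,\ldots,X_{r-1}$.
Choose a representative $x_j\in X_j$ in each class.
Every cycle of $\sigma$ contains a singleton class, and hence a representative.

The automaton has states $Q_a=X$ and $Q_b=\{y_0,\ldots,y_{r-1}\}$.
The state $y_0$ is initial, and the states $x_{r-1}$ and $y_{r-1}$ are accepting.
Its only transitions are
\begin{align*}
 \delta(x,a)&=\{\sigma(x)\}&&(x\in X),\\
 \delta(y_j,a)&=X_j&&(0\le j\le r-1),\\
 \delta(x_j,b)=\delta(y_j,b)&=\{y_{j+1}\}&&(1\le j\le r-2),\\
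 \delta(y_0,b)&=\{y_0\},\\
 \delta(x_0,b)&=\{y_0,y_1\}.
\end{align*}

Consider a subset of $Q_b$ that contains $y_0$.
Each of the strings $b$ and $ab$ keeps $y_0$, discards $y_{r-1}$,
and moves every other $y_j$ to $y_{j+1}$.
The string $ab$ also inserts $y_1$, while $b$ does not.
So every such subset is reached from $\{y_0\}$ by $r-1$ of these steps.
Reading $a^{t+1}$ afterwards leads to $\sigma^t(S)$,
where $S$ is an arbitrary union of classes that includes $X_0$.
For each set counted in Lemma~\ref{l:cover}, either the set or its complement is of this form.
Hence $\Omega(2^m)$ subsets of $X$ are reachable.

Among the states in $X$, the string $b^{r-1-j}$ is accepted from $x_j$ and from no other state.
For $x\in X$, choose $t$ and $j$ with $\sigma^t(x)=x_j$.
Then $a^tb^{r-1-j}$ is accepted from a subset of $X$ if and only if this subset contains $x$.
So all subsets of $X$ are pairwise inequivalent.
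\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:nfa}]
By Lemma~\ref{l:landau}(d), $g(m)\le2^m$, so $\mu$ exists, and $\lfloor n/2\rfloor\le\mu\le n$.
Its definition then gives $\mu\le\frac n2+O(\sqrt{n\ln n})$ and
\[
 \tfrac12\sqrt{2^ng(\mu+1)}<2^\mu\le\sqrt{2^ng(\mu)}.
\]
With Lemma~\ref{l:landau}(c), this proves the comparison with $B(n)$.

Since $2\mu-n$ is an integer, $2\mu-\lfloor\log_2g(\mu)\rfloor\le n$.
Lemma~\ref{l:nfa} with $m=\mu$ yields $H(n)=\Omega(2^\mu)$.

For the upper bound, take an $n$-state NFA that remembers the last symbol, and let $m=\max_a|Q_a|$.
Martynova and Okhotin~\cite[Lemmas~2 and~4]{MO} proved that its minimal DFA
has at most $\max(2^{n/2+1},2^{m+1})$ states,
and also at most $(2^{n-m}+1)(g(m)+O(m^2))=O(2^{n-m}g(m))$ states.
If $m\le\mu$, then the first bound is $O(2^\mu)$.
If $m>\mu$, then so is the second, because, by Lemma~\ref{l:landau}(d),
$2^{n-m}g(m)\le2^{n-\mu-1}g(\mu+1)<2^{\mu+1}$.
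\end{proof}

\begin{corollary}
$H(n)/R(n)=2^{\Theta(\sqrt{n/\ln n})}$.
\end{corollary}

\section{Conclusion}

The second term in the exponent of $R(n)$ is $\frac{\log_2e}{2\sqrt2}\sqrt{n\ln n}$,
and the whole exponent is now known to within $O(\sqrt{n/\ln n})$.
For NFA that remember the last symbol, it is known to within $O(1)$.
A comparable precision for regular expressions has not been reached:
if $R(n)$ is written as $B(n)\cdot2^{-c_n\sqrt{n/\ln n}}$,
then the results above give only $\frac1{10}\le c_n\le1$ for large $n$.
Neither constant has been optimized,
and it remains open whether the sequence $c_n$ converges.

\end{document}
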